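\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{rk}{Remark}

\newenvironment{namedThm}[1]{\begin{trivlist} \item[\hskip\labelsep
\textbf{#1}]\em}{\end{trivlist}}

\newcommand{\F}{\mathbb{F}}
\newcommand{\abs}[1]{\left|#1\right|}

\begin{document}

\title[Cyclic centres and weak closure]{Cyclic centres, weak closure and Oliver's $p$-group conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Green and Lynd proved that some group of order $3^{49}$ violates the Weakly Closed Conjecture and yet satisfies the Quadratic Conjecture. We give a short proof from first principles, using a different group. The main point is that the Quadratic Conjecture follows from a dimension count whenever the centre is cyclic and large enough.
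\end{abstract}

\maketitle

\section{Introduction}
\noindent
Oliver's $p$-group conjecture~\cite{Oliver} arose as a route to the existence and uniqueness of centric linking systems, which Chermak later established by other means~\cite{Chermak}. Green, H\'ethelyi and Lilienthal~\cite{GHL} translated it into a statement about modules. Green, H\'ethelyi and Mazza~\cite{GHM} then proposed the following two conjectures, in which $G$ is a finite $p$-group and $V$ is a faithful $\F_pG$-module.

\begin{namedThm}{Quadratic Conjecture (Conjecture 1.4 of \cite{GHM})}
Whenever $V$ is an $F$-module, some element of $\Omega_1(Z(G))$ is quadratic on~$V$.
\end{namedThm}

\begin{namedThm}{Weakly Closed Conjecture (Conjecture 4.6 of \cite{GHM})}
Suppose that a nontrivial elementary abelian subgroup $E$ acts quadratically on $V$ and is weakly closed in $C_G(E)$ with respect to~$G$. Then some element of $\Omega_1(Z(G))$ is quadratic on~$V$.
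\end{namedThm}

\noindent
As shown in~\cite{GHM}, the second conjecture implies the first, and the first implies Oliver's. Duan and An~\cite{DA:class} have recently verified both for odd $p$ and groups of class at most $p+2$. In general, however, the two conjectures part company. Our purpose is to give a simpler proof of this fact.

\begin{theorem}[Green--Lynd {\cite[Theorem 1.1]{GL}}]
\label{thm:main}
For a suitable group $G$ of order $3^{49}$, both of the following hold:
\begin{enumerate}
\item\label{main-1}
Some faithful $\F_3G$-module $V_0$ violates the Weakly Closed Conjecture.
\item\label{main-2}
The Quadratic Conjecture is true for all faithful $\F_3G$-modules.
\end{enumerate}
\end{theorem}

\noindent
The harder part in \cite{GL} is~(\ref{main-2}). It rests on an analysis of weakly closed offenders, which calls on Timmesfeld's replacement theorem, the Meierfrankenfeld--Stellmacher inequality and several earlier results on Oliver's conjecture. We replace all of this by Proposition~\ref{prop:centre}, a dimension count for groups with a large cyclic centre. To apply it we construct a smaller counterexample to the Weakly Closed Conjecture whose centre has order~$3$, and then enlarge the centre until the group has order~$3^{49}$. The cyclic centre shortens~(\ref{main-1}) as well, since there is only one central subgroup of order~$3$ to test.

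Section~\ref{section:group} defines $G$ and ends with part~(\ref{main-2}), which is Proposition~\ref{prop:verify}. Part~(\ref{main-1}) is Theorem~\ref{thm:V} in Section~\ref{section:module}. A closing remark extends the theorem to every odd prime. The proofs use no result from the papers cited.

\begin{rk}
Our group is not the one in~\cite{GL}, and Proposition~\ref{prop:centre} does not apply to that group, whose centre has rank two. We do take three ideas from Green and Lynd. The first is to let a $3$-group permute nine pairwise noncommuting elements in a group of class two; they credit an example of Alperin as the inspiration for their construction. The second is the choice of the weakly closed subgroup, and the third is the use of a tensor product of two $3$-dimensional modules.

The closest argument to Proposition~\ref{prop:centre} that we know of is in Duan and An's work on groups of maximal class~\cite[Section~3]{DA:maximal}. They too consider $V/C_V(N)$, for $N$ the normal closure of an offender, and note that a nontrivial central element of $G$ which lies in $N$ and acts trivially on this quotient is quadratic. They compare the dimension of the quotient with the class of~$G$, whereas we compare it with the order of a central element.
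\end{rk}

\section{Notation and standard facts}
\label{section:notation}
\noindent
Modules are finite right modules, and $[v,g]=v(g-1)$. Let $V$ be a faithful module over $\F_p$ for a finite $p$-group~$G$. An element $g\neq1$ of $G$ is \emph{quadratic} if $[V,g,g]=0$. A nontrivial elementary abelian subgroup $E\leq G$ is
\begin{itemize}
\item \emph{quadratic} if $[V,E,E]=0$;
\item an \emph{offender} if $\abs{V:C_V(E)}\leq\abs{E}$;
\item \emph{weakly closed in $C_G(E)$ with respect to $G$} if no $G$-conjugate of $E$ other than $E$ itself centralizes~$E$.
\end{itemize}
We call $V$ an \emph{$F$-module} if an offender exists.

Write $P$ for the group of upper unitriangular $3\times3$ matrices over $\F_3$, and $U=\F_3^3$ for its natural module. In terms of matrix units, put
\[
a=1+e_{12},\qquad b=1+e_{23},\qquad c=[a,b]=1+e_{13}.
\]
Then $P=\langle a,b\rangle$ has exponent~$3$, and $Z(P)=P'=\langle c\rangle$. The normal subgroups
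\[
\langle a,c\rangle=1+\F_3e_{12}+\F_3e_{13}
\qquad\text{and}\qquad
\langle b,c\rangle=1+\F_3e_{23}+\F_3e_{13}
\]
are quadratic on~$U$, since in each case all products of the matrix units involved vanish.

\section{A counting result on offenders}

\begin{proposition}
\label{prop:centre}
Let $G\neq1$ be a group of order $p^n$ whose centre is cyclic of order at least $pn^2$. Then the Quadratic Conjecture is true for all faithful $\F_pG$-modules.
\end{proposition}

\begin{proof}
Let $Z(G)=\langle w\rangle$ have order $pm$, so that $m\geq n^2$ is a power of~$p$. Then $z=w^m$ generates $\Omega_1(Z(G))$, and so lies in every nontrivial normal subgroup of~$G$.

Suppose that $E$ is an offender on the faithful module~$V$, and let $N$ be its normal closure in~$G$. As $\abs{N}\leq p^n$, at most $n$ conjugates of $E$ suffice to generate~$N$. The fixed space of each conjugate has codimension at most $\log_p\abs{E}\leq n$. Hence
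\[
\dim V/C_V(N)\leq n^2\leq m.
\]
Now $w-1$ acts nilpotently on the $G$-module $V/C_V(N)$, which is therefore annihilated by $(w-1)^m=z-1$. That is, $[V,z]\leq C_V(N)$. But $z\in N$, so $[V,z,z]=0$.
\end{proof}

\section{The group}
\label{section:group}
\noindent
Let $\Omega=\F_3^2$, and let $Q$ be the group of order $27$ consisting of the permutations
\[
(i,j)\mapsto(i+r,\;j+si+t)\qquad(r,s,t\in\F_3)
\]
of $\Omega$, acting on the right. Write $\tau\in Q$ for translation by $(1,1)$. Define $f\colon\Omega\to P$ by
\[
f(0,0)=a,\qquad f(1,0)=f(0,1)=b,\qquad f(\alpha)=1\ \text{ for all other }\alpha.
\]

\begin{lemma}
\label{lemma:f}
The function $f$ has the following properties:
\begin{enumerate}
\item\label{f-1}
For distinct $\alpha,\beta\in\Omega$ there is $q\in Q$ with $\{f(\alpha q),f(\beta q)\}=\{a,b\}$.
\item\label{f-2}
For each $\alpha\in\Omega$ we have $f(\alpha)=1$ or $f(\alpha\tau)=1$.
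\end{enumerate}
\end{lemma}

\begin{proof}
(\ref{f-1}): Interchanging $\alpha$ and $\beta$ if necessary, we may assume that $\beta-\alpha$ is $(0,1)$ or $(1,s)$ for some~$s$. Translate $\alpha$ to the origin, and in the second case follow this by $(i,j)\mapsto(i,j-si)$.

(\ref{f-2}): The three points where $f\neq1$ are sent by $\tau$ to $(1,1)$, $(2,1)$ and $(1,2)$.
\end{proof}

\noindent
We work inside the regular wreath product $P\wr Q=B\rtimes Q$. Thus $B$ is the group of all functions $h\colon Q\to P$, and $g\in Q$ acts by $h^g(q)=h(gq)$. The functions with values in $\langle c\rangle$ form an elementary abelian subgroup $A=Z(B)$ of order $3^{27}$. Let $z\in A$ be the constant function with value~$c$. For $\alpha\in\Omega$ define $x_\alpha\in B$ by
\[
x_\alpha(q)=f(\alpha q).
\]
Then $x_\alpha^g=x_{\alpha g}$ for all $g\in Q$, and so we may set
\[
H=\langle A,\,x_\alpha\mid\alpha\in\Omega\rangle,\qquad K=H\rtimes Q.
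\]

\begin{lemma}
\label{lemma:K}
We have $\abs{K}\leq3^{39}$ and $Z(K)=\langle z\rangle$.
\end{lemma}

\begin{proof}
The group $H/A\leq B/A$ is elementary abelian and is generated by nine elements. Hence $\abs{K}\leq3^{27+9+3}$.

Clearly $z$ is central. Conversely, suppose that $hg\in Z(K)$ with $h\in H$ and $g\in Q$. Since $H$ centralizes $A$ and $Q$ acts faithfully on~$A$, we have $g=1$. So $h$ is fixed by~$Q$, which makes it a constant function. Its value commutes with $x_\alpha(1)=f(\alpha)$ for every~$\alpha$, hence with $a$ and~$b$, and so lies in~$\langle c\rangle$.
\end{proof}

\noindent
Write $\abs{K}=3^k$, and let $C$ be cyclic of order $3^{50-k}$. We define $G$ to be the central product
\[
G=K\circ C,
\]
in which $\langle z\rangle$ is identified with the subgroup of order $3$ in~$C$. Then $\abs{G}=3^{49}$ and $H\trianglelefteq G=HQC$. Moreover $Z(G)=Z(K)C=C$, and so $\Omega_1(Z(G))=\langle z\rangle$.

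\begin{proposition}
\label{prop:verify}
For this group $G$, the Quadratic Conjecture is true for all faithful $\F_3G$-modules.
\end{proposition}

\begin{proof}
The centre is cyclic of order $3^{50-k}\geq3^{11}>3\cdot49^2$, so Proposition~\ref{prop:centre} applies.
\end{proof}

\section{Constructing the module \texorpdfstring{$V_0$}{V0}}
\label{section:module}
\noindent
Evaluation at any $q\in Q$ is a homomorphism $H\to P$. We use the evaluations at $1$ and at $\tau$ to make $W=U\otimes_{\F_3}U$ into an $H$-module, and then induce to~$G$:
\[
(u\otimes u')h=u\,h(1)\otimes u'\,h(\tau),\qquad
V_0=W\otimes_{\F_3H}\F_3G.
\]
For $\alpha\in\Omega$ let $E_\alpha$ be the normal closure of $x_\alpha$ in~$H$. Each $E_\alpha$ is normalized by $HC$, and $E_\alpha^q=E_{\alpha q}$ for $q\in Q$. So $G$ permutes the $E_\alpha$ by conjugation.

\begin{theorem}
\label{thm:V}
For every $\alpha\in\Omega$ the following hold:
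\begin{enumerate}
\item\label{V-1}
$G$ acts faithfully on $V_0$, and no element of $\Omega_1(Z(G))$ is quadratic.
\item\label{V-2}
$E_\alpha$ is a nontrivial elementary abelian group, and is weakly closed in $C_G(E_\alpha)$ with respect to~$G$.
\item\label{V-3}
$[V_0,E_\alpha,E_\alpha]=0$.
\end{enumerate}
Thus $V_0$ violates the Weakly Closed Conjecture.
\end{theorem}

\begin{proof}
(\ref{V-1}): Put $e=e_{13}$, so that $e^2=0$, and let $0\neq r\in\F_3$. Then $z^r$ acts on the $H$-submodule $W\otimes1\cong W$ of $V_0$ as $(1+re)\otimes(1+re)$. So $(z^r-1)^2$ acts there as
\[
(re\otimes1+1\otimes re+re\otimes re)^2=2r^2\,e\otimes e\neq0.
\]
Hence $z^r$ acts neither trivially nor quadratically. As every nontrivial normal subgroup of $G$ contains~$z$, the module is faithful.

(\ref{V-2}): Since $H/A$ is abelian we have $E_\alpha\leq\langle x_\alpha\rangle A$. This group is elementary abelian, because $B$ has exponent~$3$ and $A=Z(B)$. For each $\beta\neq\alpha$, Lemma~\ref{lemma:f}\,(\ref{f-1}) provides $q\in Q$ with $\{x_\alpha(q),x_\beta(q)\}=\{a,b\}$, whence $[x_\alpha,x_\beta]\neq1$. So $E_\alpha\neq1$, and no conjugate $E_\beta\neq E_\alpha$ centralizes~$E_\alpha$.

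(\ref{V-3}): Let $\beta\in\Omega$. Evaluation at $q$ maps $E_\beta$ into the normal closure of $f(\beta q)$ in~$P$, which is $1$, $\langle a,c\rangle$ or $\langle b,c\rangle$. By Lemma~\ref{lemma:f}\,(\ref{f-2}), it follows that $E_\beta$ acts trivially on one tensor factor of~$W$, and through a subgroup of $\langle a,c\rangle$ or $\langle b,c\rangle$ on the other. Both of these groups are quadratic on~$U$, so $[W,E_\beta,E_\beta]=0$.

Now $V_0$ is the sum of the subspaces $W\otimes g$ with $g\in G$. Given $g$, we have $gE_\alpha g^{-1}=E_\beta$ for some~$\beta$, and then
\[
[W\otimes g,E_\alpha,E_\alpha]=[W,E_\beta,E_\beta]\otimes g=0.\qedhere
\]
\end{proof}

\begin{rk}
The same proof gives a group of order $p^n$ with both properties of Theorem~\ref{thm:main}, over~$\F_p$, for every odd prime $p$ and every $n\geq p^3+p^2+10$. Replace $\F_3$ by $\F_p$ throughout, and let $f$ take the value $b$ at the points $(j,0)$ and $(0,j)$ with $1\leq j\leq(p-1)/2$. Lemma~\ref{lemma:f} still holds: up to sign every nonzero vector is $(0,j)$ or $(j,s)$ with $j$ in this range, and $\tau$ moves the support of $f$ off both axes. Now $\abs{K}\leq p^d$ for $d=p^3+p^2+3$. If $C$ is chosen so that $\abs{G}=p^n$, then Proposition~\ref{prop:centre} applies as soon as $n^2\leq p^{n-d}$. This is true for $n=d+7$, where $n^2\leq(\frac{46}{27}p^3)^2<3p^6\leq p^7$, and hence for all larger~$n$.
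\end{rk}

\end{document}
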